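\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Negative moments of self-similar densities]{Negative moments of self-similar densities and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

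\begin{abstract}
We prove that the density of every absolutely continuous Bernoulli convolution has a negative power that is integrable on its support. The same holds for all absolutely continuous homogeneous self-similar measures on the line whose support has an interior point. We give applications to Muckenhoupt weights and to orthogonal polynomials. In particular, a Bernoulli convolution is either singular or in the Szeg\H{o} class.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The theorem of Mauldin and Simon \cite{MS} says that an absolutely continuous Bernoulli convolution is equivalent to Lebesgue measure on its support. That is, if $1/2\le\lambda<1$ and the law of $\sum_{n\ge0}\pm\lambda^n$, with independent and identically distributed signs, has a density $g$, then
\begin{equation}\label{eq:MS}
g>0\quad\text{almost everywhere on the support } K.
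\end{equation}
The argument uses points of density and gives no bound for the size of the set $\{g<t\}$ as $t\to0$. For large values of $g$ such a bound has recently become available: Kittle and Kogler \cite{KK} proved that absolute continuity alone implies $g\in L^{1+\epsilon}$ for some $\epsilon>0$.

We settle the corresponding question for small values. Whenever the density exists, \eqref{eq:MS} improves itself to
\begin{equation}\label{eq:main}
\int_K g^{-\epsilon}\,dx<\infty
\end{equation}
for some $\epsilon>0$. No parameter $\lambda$ and no bias is excluded, and no regularity of $g$ is assumed. To our knowledge, even $\log g\in L^1(K)$ was not known in this generality.

Our main result is Theorem~\ref{thm:main}, which gives \eqref{eq:main} for every absolutely continuous self-similar measure on the line with equal contraction ratios, provided that $K$ has an interior point. It rests on a criterion valid for arbitrary ratios, which we prove first (Section~\ref{sec:flat}). We then apply the criterion to a class of measures with unequal ratios (Section~\ref{sec:variants}). In Section~\ref{sec:weights} we show that for $\lambda>(\sqrt5-1)/2$ the unbiased Bernoulli convolution is either singular or an $A_\infty$ weight, and that in the second case the exponents $q\in\R$ with $g^q\in L^1(K)$ form an open interval. The last section characterizes absolute continuity by the square summability of the deviations of the Jacobi parameters from those of the free Jacobi matrix. We do not know whether \eqref{eq:main} holds for all systems with unequal ratios, or when $K$ has empty interior.

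Let us compare with earlier work. Solomyak \cite{So} proved that the unbiased measure has a density in $L^2$ for almost every $\lambda\in(1/2,1)$, and Shmerkin \cite{Sh} obtained all finite exponents outside a set of dimension zero. For algebraic parameters see the recent preprint \cite{Alg}. These results bound $g$ from above. Lower bounds are discussed in \cite{JSS}, which also credits \eqref{eq:MS} to Alexander and Parry \cite{AP}. Peres, Schlag and Solomyak \cite{PSS} extended \eqref{eq:MS} to general self-similar measures and asked whether the density of a Bernoulli convolution can vanish inside its support. Jordan, Shmerkin and Solomyak \cite{JSS} observed that in the unbiased case it does not for almost every $\lambda>2^{-1/2}$, where it is continuous. They also proved that for every $\lambda\in(1/2,(\sqrt5-1)/2)$ the derivative of the measure vanishes at infinitely many interior points. Thus \eqref{eq:main} cannot in general be replaced by a local bound from below. For directed polymers in a bounded environment, Junk \cite{Ju} proved a result of the same flavour: positivity of the limiting partition function implies that it has a negative moment.

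From \cite{KK} we take the observation that on every small interval the measure is a mixture of copies of itself, so that qualitative properties of $g$ hold uniformly at all scales. There it leads to a weak reverse H\"older inequality and to higher integrability in the manner of Gehring \cite{Ge}. Such an inequality does not control small values, since it allows the weight to vanish on an interval. The classical route to negative powers \cite{Mu} needs the doubling property, and Bernoulli convolutions need not be doubling \cite{WY}. We replace doubling by a comparison with the last larger scale at which the measure looked uniform, however far away that scale is. The scales in between are counted with a square function of the type that Fefferman, Kenig and Pipher \cite{FKP} and Buckley \cite{Bu} used to describe $A_\infty$.

\section{Flat intervals}\label{sec:flat}

Let $f_i(x)=\rho_ix+t_i$ be finitely many maps with $0<|\rho_i|<1$, and let $p_i>0$ satisfy $\sum_ip_i=1$. The associated \emph{self-similar measure} is the unique probability measure with $\mu=\sum_ip_i(f_i)_*\mu$. Its support $K$ is compact and satisfies $K=\bigcup_if_i(K)$. When $\mu$ is absolutely continuous, we denote its density by $g$. After an affine change of variable we assume that the convex hull of $K$ is $[0,1]$.

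For a word $w=i_1\dots i_m$ we write
\[
f_w:=f_{i_1}\circ\dots\circ f_{i_m},\quad p_w:=p_{i_1}\cdots p_{i_m},\quad r_w:=|\rho_{i_1}\cdots\rho_{i_m}|,\quad \mu_w:=(f_w)_*\mu,
\]
and we call $K_w:=f_w(K)$ a \emph{cylinder}. Put $r_*:=\min_i|\rho_i|$. For $n\ge0$ let $W_n$ be the set of words $w$ with $r_w\le2^{-n}$ such that no proper prefix of $w$ has this property. Then
\[
\mu=\sum_{w\in W_n}p_w\mu_w\qquad\text{and}\qquad r_*2^{-n}<r_w\le2^{-n}\quad(w\in W_n).
\]
Dyadic intervals are half-open, and $Q_n=Q_n(x)$ is the one of length $2^{-n}$ that contains $x$. For an interval $I$ we let $cI$ be its concentric dilate and $\av{h}_I$ the average of $h$ over $I$. The total weight of the cylinders through $x$ is
\[
\pi_n(x):=\sum_{w\in W_n:\ x\in K_w}p_w .
\]
For unbiased Bernoulli convolutions this is, up to normalization, the counting function studied in \cite{FS,Ke}. There is $\kappa\in(0,1)$ such that
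\begin{equation}\label{eq:pi}
\pi_0=\one_K,\qquad \pi_{n+1}\ge\kappa\pi_n,\qquad \pi_n(x)\le\mu(3Q_n(x)).
\end{equation}
Indeed, a word in $W_n$ whose cylinder contains $x$ can be extended by a bounded number of letters to a word in $W_{n+1}$ whose cylinder still contains $x$, and different words have different extensions. The last inequality holds because the cylinders in question lie in $3Q_n(x)$.

Let $\ell\ge3$ be an integer. For a dyadic interval $Q$ we put $Q^*:=(2^{\ell+1}+1)Q$ and denote by $\mathcal J(Q)$ the family of dyadic intervals $J\subset Q^*$ with $|J|=2^{-\ell}|Q|$. Set
\[
\osc_Qh:=\max_{J\in\mathcal J(Q)}|\av{h}_J-\av{h}_Q|,\qquad
\delta(Q):=\min\Big\{1,\frac{\osc_Qg}{\av{g}_Q}\Big\},
\]
with $\delta(Q):=1$ if $\mu(Q)=0$.

\begin{definition}\label{def:cover}
A dyadic interval $Q$ is \emph{$\ell$-flat} if $\delta(Q)\le2^{-\ell}$. We say that $\mu$ has the \emph{covering property} if there are $\ell\ge3$ and $c_0\in(0,1]$ such that
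\begin{equation}\label{eq:cover}
\pi_n(x)\ge c_0\,\mu(Q_n(x))
\end{equation}
whenever $n\ge0$ and $Q_n(x)$ is $\ell$-flat.
\end{definition}

In words, where $\mu$ looks uniform, every point lies in cylinders that carry a fixed share of the nearby mass. If $Q$ is $\ell$-flat and $U$ is a union of members of $\mathcal J(Q)$, then
\begin{equation}\label{eq:flat}
\frac78\,\frac{|U|}{|Q|}\,\mu(Q)\le\mu(U)\le\frac98\,\frac{|U|}{|Q|}\,\mu(Q).
\end{equation}
We need one standard estimate, and we include its proof.

\begin{lemma}\label{lem:square}
The sublinear operator $\mathcal Sh(x):=\big(\sum_{n\ge0}(\osc_{Q_n(x)}h)^2\big)^{1/2}$ satisfies $|\{\mathcal Sh>t\}|\le C_\ell\|h\|_1/t$ for all $h\in L^1(\R)$ and $t>0$.
\end{lemma}

\begin{proof}
There are finitely many positions of $J$ relative to $Q$, so we may fix one and replace $\osc_Qh$ by $|\int ha_Q|$, where $a_Q:=|J|^{-1}\one_J-|Q|^{-1}\one_Q$. Let $(h_I)$ be the Haar basis of $L^2(\R)$. The matrix entries $|Q|^{1/2}\int h_Ia_Q$ are bounded in modulus by $2(|Q|/|I|)^{1/2}$. They vanish if $|I|\le2^{-\ell}|Q|$, because $a_Q$ is then constant on $I$. They also vanish if none of the three jumps of $h_I$ lies in $Q^*$, because $\int a_Q=0$. For each $k>-\ell$, the part of the matrix with $|I|=2^k|Q|$ therefore has at most $C_\ell$ non-zero entries in each row and column, and its norm is at most $C_\ell2^{-k/2}$. Summing over $k$ shows that $\mathcal S$ is bounded on $L^2$.

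Now take the dyadic Calder\'on--Zygmund decomposition of $h$ at height $t$, with bad part $b=\sum_Ib_I$. If $\int b_Ia_Q\neq0$, then $|I|>2^{-\ell}|Q|$ and $I$ meets $Q^*$, so that $Q\subset C_\ell I$. Hence $\mathcal Sb$ vanishes outside $\bigcup_IC_\ell I$, a set of measure at most $C_\ell\|h\|_1/t$. The $L^2$ bound takes care of the good part.
\end{proof}

\begin{theorem}\label{thm:core}
Let $\mu=g\,dx$ be a self-similar measure on $\R$ with the covering property. Then there is $\epsilon>0$ such that $\int_Kg^{-\epsilon}\,dx<\infty$.
\end{theorem}

\begin{proof}
We fix $\ell$ and $c_0$ as in Definition~\ref{def:cover} and say flat for $\ell$-flat. Constants may depend on $\mu$, on the system defining it, and on $\ell$ and $c_0$.

\subsection*{Step 1. Three kinds of scales}
We view $[0,1)$ with Lebesgue measure as a probability space, with its dyadic filtration $(\mathcal F_n)$. The functions
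\[
Z_n:=\av{g}_{Q_n},\qquad m_n:=\mu(3Q_n),\qquad \delta_n:=\delta(Q_n)
\]
are $\mathcal F_n$-measurable. The sequence $(m_n)$ is non-increasing, and $(Z_n)$ is a martingale with $Z_0=1$ that tends to $g$ almost everywhere. Put
\[
\theta:=c_0\kappa^5/4,\qquad D:=\theta^{-128}.
\]
We call a dyadic interval $Q$ \emph{central} if $\mu(\frac14Q)>\mu(3Q)/D$. For a flat interval, \eqref{eq:flat} gives
\begin{equation}\label{eq:flat2}
\mu(3Q)\le4\mu(Q),\qquad \mu(3Q)<16\,\mu(\tfrac14Q).
\end{equation}
As $D\ge16$, flat intervals are central. Given $x$, we call $n$ flat or central if $Q_n(x)$ is so. Thus each scale is flat, or central but not flat, or not central. Define
\[
S:=\sum_{n\text{ central}}\delta_n^2,\qquad N:=\#\{n\ge0:\ n\text{ is not flat}\}.
\]

\subsection*{Step 2. A good subset of a central interval}
We claim that there are $c_1\in(0,1)$ and $L<\infty$ such that every central $Q\subset[0,1)$, say of length $2^{-n}$, contains a set $E$ with
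\begin{equation}\label{eq:good}
|E|\ge c_1|Q|\qquad\text{and}\qquad\sum_{k\ge n}\delta_k^2\le L\quad\text{on }E.
\end{equation}

For $\alpha>0$ let $H_\alpha$ be the set of $y\in K$ such that $\av{g}_I\ge\alpha$ for all intervals $I\ni y$ with $0<|I|\le8/r_*$. These sets are closed and increase as $\alpha$ decreases. Every Lebesgue point at which $g$ is positive belongs to one of them. We can therefore fix $\alpha>0$ such that $H:=H_\alpha$ has $|H|\ge\alpha$.

Let $\mathcal V$ be the set of $w\in W_{n+3}$ whose cylinder meets $\frac14Q$, and put
\[
P:=\sum_{w\in\mathcal V}p_w\ge\mu(\tfrac14Q),\qquad \varphi:=\sum_{w\in\mathcal V}p_wr_w^{-1}\one_{f_w(H)}.
\]
For $k\ge n$ and $w\in\mathcal V$, the interval $f_w^{-1}(Q_k(x))$ contains $f_w^{-1}(x)$ and has length at most $8/r_*$. Consequently
\[
Z_k(x)\ge\sum_{w\in\mathcal V}p_wr_w^{-1}\av{g}_{f_w^{-1}(Q_k(x))}\ge\alpha\varphi(x).
\]
The function $\varphi$ vanishes outside the closure of $\frac12Q$, is bounded by $8P/(r_*|Q|)$, and has integral at least $\alpha P$. The set where $\varphi<\alpha P/|Q|$ contributes at most $\alpha P/2$ to the integral. Hence $E_0:=\{\varphi\ge\alpha P/|Q|\}\subset Q$ has measure at least $\alpha r_*|Q|/16$. Since $Q$ is central,
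\[
Z_k\ge\frac{\alpha^2}{D}\,\frac{\mu(3Q)}{|Q|}\qquad\text{on }E_0\text{, for all }k\ge n.
\]
By Lemma~\ref{lem:square} there is a constant $M$ such that $\mathcal S(g\one_{3Q})\le M\mu(3Q)/|Q|$ outside a set of measure $\alpha r_*|Q|/32$. Let $E$ be what remains of $E_0$ after removing this set. For $x\in Q$ and $k\ge n+\ell$ we have $Q_k(x)^*\subset3Q$. Using $\delta_k\le1$ for the first $\ell$ terms, we obtain \eqref{eq:good} with $c_1:=\alpha r_*/32$ and $L:=\ell+(DM/\alpha^2)^2$.

\subsection*{Step 3. Estimate of $S$}
This is the iteration of John and Nirenberg. For $j\ge0$ let $T_j$ be the first $n$ for which the sum of $\delta_k^2$ over the central $k\le n$ exceeds $jL$. The set $\{T_j=n\}$ is a union of central intervals of length $2^{-n}$. On the subset $E$ of such an interval we have $S\le jL+L$, that is, $T_{j+1}=\infty$. Therefore $\PP(T_{j+1}<\infty)\le(1-c_1)\PP(T_j<\infty)$, and
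\begin{equation}\label{eq:S}
\PP(S>jL)\le(1-c_1)^j\qquad(j\ge0).
\end{equation}

\subsection*{Step 4. Comparison with the last flat scale}
Let $x\in K\cap[0,1)$. Let $n_1\le n_2$ and $s:=n_2-n_1+1$, and assume that either $n_1=0$ or $n_1-1$ is flat. We claim that
\begin{equation}\label{eq:run}
m_{n_2+4}\ge\theta^sm_{n_1}>0.
\end{equation}
All $m_n$ are positive by \eqref{eq:pi}. If $n_1\ge1$, then \eqref{eq:pi}, \eqref{eq:cover} and \eqref{eq:flat2} give
\[
m_{n_2+4}\ge\pi_{n_2+4}\ge\kappa^{s+4}\pi_{n_1-1}\ge\tfrac14c_0\kappa^{s+4}m_{n_1-1}\ge\theta^sm_{n_1}.
\]
If $n_1=0$, then $m_0=1$ and $m_{n_2+4}\ge\kappa^{s+3}$. This proves \eqref{eq:run}.

We call $n$ a \emph{drop} if $n$ is not central and $x\in\frac18Q_n$. In that case $3Q_{n+4}\subset\frac14Q_n$, so that $m_{n+4}\le m_n/D$. If $[n_1,n_2]$ contains $j$ drops in one residue class modulo $4$, then $m_{n_2+4}\le D^{-j}m_{n_1}$ by monotonicity, and \eqref{eq:run} forces $j\le s/128$. So $[n_1,n_2]$ contains at most $s/32$ drops.

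Let $N_n$, $B_n$ and $R_n$ be the numbers of scales in $[0,n]$ that are not flat, not central, and drops, respectively. A drop is never flat. We split the non-flat scales in $[0,n]$ into maximal blocks of consecutive integers and apply the preceding bound to each block. This yields
\begin{equation}\label{eq:R}
R_n\le N_n/32\qquad\text{on }K.
\end{equation}

\subsection*{Step 5. Estimate of $N$}
If $k$ is not central, then the conditional probability of a drop at $k$, given $\mathcal F_k$, is $1/8$. Whether the drop occurs is decided by $\mathcal F_{k+4}$. Write $V_n:=B_n/16-R_n$ as $V_n^0+\dots+V_n^3$, where $V_n^j$ counts only the scales congruent to $j$ modulo $4$. Since
\[
e^{1/16}\big(\tfrac78+\tfrac18e^{-1}\big)<1,
\]
successive conditioning gives $\E e^{V_n^j}\le1$. By convexity, $\E e^{V_n/4}\le1$.

A central scale that is not flat contributes more than $4^{-\ell}$ to $S$, so $N_n\le B_n+4^\ell S$. Together with \eqref{eq:R} this gives $32V_n\ge B_n-4^\ell S$ on $K$, and hence
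\[
N_n\le32V_n+2\cdot4^\ell S\qquad\text{on }K.
\]
Markov's inequality and \eqref{eq:S} now bound $\PP(K\cap\{N_n>t\})$ uniformly in $n$. Letting $n\to\infty$, we find $c>0$ and $C<\infty$ such that
\begin{equation}\label{eq:N}
\PP(K\cap\{N>t\})\le Ce^{-ct}\qquad(t>0).
\end{equation}

\subsection*{Step 6. Conclusion}
Put $\zeta_k:=Z_{k+1}/Z_k-1$ if $k$ is flat, and $\zeta_k:=0$ otherwise. Then $\E(\zeta_k\mid\mathcal F_k)=0$, and $|\zeta_k|\le\delta_k\le1/8$ for flat $k$. From $(1+\zeta_k)^{-1}\le1-\zeta_k+2\zeta_k^2$ it follows that
\[
X_n:=\prod_{k<n,\ k\text{ flat}}(1+\zeta_k)^{-1}e^{-2\delta_k^2}
\]
is a non-negative supermartingale with $X_0=1$. By Fatou's lemma, $X:=\liminf_nX_n$ has $\E X\le1$.

By \eqref{eq:N}, almost every $x\in K$ has only finitely many non-flat scales. Let $[n_1,n_2]$ be a maximal block of them, of length $s$. Then $n_2+1$ is flat, so \eqref{eq:flat2} and \eqref{eq:run} give
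\[
Z_{n_2+1}\ge\tfrac14\,2^{n_2+1}m_{n_2+1}\ge\tfrac14\,\theta^s\,2^{n_1}m_{n_1}\ge(\theta/4)^sZ_{n_1}.
\]
We chain these inequalities with the identities $Z_{k+1}=(1+\zeta_k)Z_k$ for flat $k$. As flat scales are central, we obtain $Z_n^{-1}\le(4/\theta)^Ne^{2S}X_n$ for all large $n$. In the limit,
\[
g^{-1}\le(4/\theta)^N\,e^{2S}\,X\qquad\text{almost everywhere on }K.
\]
By \eqref{eq:N}, \eqref{eq:S} and $\E X\le1$, each of the three factors lies in $L^{3\epsilon}(K)$ if $\epsilon>0$ is small. H\"older's inequality completes the proof.
\end{proof}

\section{Homogeneous measures}\label{sec:homogeneous}

A self-similar measure is \emph{homogeneous} if all the ratios $\rho_i$ are equal. Bernoulli convolutions, biased or not, are the case of two maps. Their support is an interval if the ratio is at least $1/2$, and otherwise they are singular.

\begin{theorem}\label{thm:main}
Let $\mu=g\,dx$ be a homogeneous self-similar measure on $\R$ whose support $K$ has an interior point. Then there is $\epsilon>0$ such that
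\[
\int_Kg^{-\epsilon}\,dx<\infty .
\]
In particular, this holds for every absolutely continuous Bernoulli convolution.
\end{theorem}

\begin{remark}\label{rem:sets}
By H\"older's inequality, $\mu(E)\ge c|E|^{1+1/\epsilon}$ for all measurable $E\subset K$. This is a quantitative form of \eqref{eq:MS}. It also shows that $\epsilon$ has to depend on the measure. For the unbiased Bernoulli convolution with $\lambda>1/2$ we have $\mu([0,\lambda^m])\le C2^{-m}$, whence $\epsilon\le\log(1/\lambda)/\log(2\lambda)$.
\end{remark}

The proof is a blow-up argument. It combines the idea behind Wiener's Tauberian theorem with the dichotomy between Pisot and non-Pisot ratios that goes back to Erd\H{o}s and Salem. We use the following theorem of Pisot \cite[Chapter~I]{Sa}: if $\beta>1$ and $a\ne0$ are real numbers with $\sum_{k\ge1}\sin^2(\pi a\beta^k)<\infty$, then $\beta$ is an algebraic integer whose other conjugates have modulus less than $1$, and $a\in\mathbb Q(\beta)$.

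\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:core} it suffices to verify the covering property. Passing to the second iterate of the system if necessary, we assume that the common ratio $\lambda$ is positive, and we put $\beta:=1/\lambda$. Our normalization of $K$ means that $\min_it_i=0$ and $\max_it_i=1-\lambda$. We write $\Leb$ for Lebesgue measure and $\widehat\nu(\xi):=\int e^{-i\xi x}\,d\nu(x)$.

Let $d_0,d_1,\dots$ be independent with law $\sigma:=\sum_ip_i\delta_{t_i}$, so that $\mu$ is the law of $\sum_{k\ge0}\lambda^kd_k$. Let $\nu_m$ be the law of $\sum_{k<m}\lambda^kd_k$ and $\sigma_j$ the law of $\sum_{k=1}^j\beta^kd_k$. Then $\sigma_j*\mu$ is a probability measure on $[0,\beta^j]$.

\subsection*{Step 1. Blow-up}
Suppose that the covering property fails. For each $\ell\ge3$ there are then an $\ell$-flat interval $Q$, of length $2^{-n}\le1$, and a point $x_\ell\in Q$ with $\pi_n(x_\ell)<\mu(Q)/\ell$. The set $W_n$ consists of all words of a certain length $m$, where $\lambda^m\le2^{-n}<\lambda^{m-1}$. Here $Q$, $n$ and $m$ depend on $\ell$. Every member of $\mathcal J(Q)$ meets $[0,1]$, so $n\ge\ell$ and $m\to\infty$ as $\ell\to\infty$.

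Set $A_\ell(x):=\beta^m(x-x_\ell)$ and
\[
F_\ell^j:=\frac{\beta^m}{\av{g}_Q}\,(A_\ell)_*\nu_{m-j}\qquad(0\le j\le m).
\]
Splitting the random series after $m-j$ and after $m$ terms, we see that
\[
F_\ell^0=F_\ell^j*\sigma_j,\qquad F_\ell^0*\mu=\frac{\beta^m}{\av{g}_Q}\,(A_\ell)_*\mu .
\]
The intervals $A_\ell(J)$, $J\in\mathcal J(Q)$, have length at most $\beta2^{-\ell}$ and cover $[-2^\ell,2^\ell]$. By flatness, the mass that $F_\ell^0*\mu$ gives to each of them is its length times a factor in $[1-2^{-\ell},1+2^{-\ell}]$. Thus $F^0_\ell*\mu\to\Leb$ vaguely. Moreover, $x_\ell\in t+\lambda^mK$ is equivalent to $A_\ell(t)\in-K$, so that
\begin{equation}\label{eq:uncovered}
F_\ell^0(-K)=\frac{\beta^m\pi_n(x_\ell)}{\av{g}_Q}\le\frac{\beta}{\ell}\longrightarrow0 .
\end{equation}

We have $F_\ell^j([a,b])\le(F_\ell^0*\mu)([a,b+\beta^j])$. After passing to a subsequence, $F_\ell^j$ therefore converges vaguely to a measure $F^j$ for every $j$, and
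\begin{equation}\label{eq:limit}
F^0*\mu=\Leb,\qquad F^0=F^j*\sigma_j,\qquad F^j([a,b])\le b-a+\beta^j .
\end{equation}
We distinguish two cases according to the behaviour of the non-increasing sequence $|\widehat{\sigma_j}(\xi)|=\prod_{k=1}^j|\widehat\sigma(\beta^k\xi)|$.

\subsection*{Step 2. The case in which $\widehat{\sigma_j}(\xi)\to0$ for all $\xi\ne0$}
We show that $F^0=\Leb$. Let $\psi$ be a Schwartz function such that $\widehat\psi$ has compact support. By \eqref{eq:limit}, the function $u:=(F^0-\Leb)*\psi$ is bounded and $u*\mu=0$. The function $\widehat\mu$ is entire with $\widehat\mu(0)=1$. Hence the distribution $\widehat u$ is supported in a finite set that does not contain $0$. Being bounded, $u$ is a trigonometric polynomial $\sum_{\xi\ne0}c_\xi e^{i\xi y}$, and
\[
c_\xi=\lim_{R\to\infty}\frac1{2R}\int_{-R}^R(F^0*\psi)(y)\,e^{-i\xi y}\,dy .
\]
Fix $j$ and write $F^0*\psi=F^j*\chi$, where $\chi:=\sigma_j*\psi$ is a Schwartz function. By Fubini's theorem the last integral equals
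\[
\widehat\chi(\xi)\int_{[-R,R]}e^{-i\xi t}\,dF^j(t)+O\Big(\int\big(1+\dist(t,\{-R,R\})\big)^{-2}\,dF^j(t)\Big).
\]
By \eqref{eq:limit}, the error is bounded as $R\to\infty$, and $F^j([-R,R])\le2R+\beta^j$. It follows that $|c_\xi|\le|\widehat\psi(\xi)\widehat{\sigma_j}(\xi)|$ for every $j$, so $u=0$. As $\psi$ was arbitrary, $F^0=\Leb$.

Now $-K$ contains an open interval $I$, and vague convergence gives $\liminf_\ell F_\ell^0(-K)\ge|I|>0$. This contradicts \eqref{eq:uncovered}.

\subsection*{Step 3. The remaining case}
Assume that $\prod_{k\ge1}|\widehat\sigma(\beta^k\xi)|>0$ for some $\xi\ne0$. Since
\[
1-|\widehat\sigma(s)|^2=2\sum_{i,i'}p_ip_{i'}\sin^2\big(s(t_i-t_{i'})/2\big)
\]
and one of the $t_{i'}$ is zero, we get $\sum_k\sin^2(\beta^k\xi t_i/2)<\infty$ for every $i$. By Pisot's theorem, $\beta$ is an algebraic integer whose other conjugates have modulus less than $1$, and there is a real $\gamma\ne0$ such that $\gamma t_i\in\mathbb Z[\beta]$ for all $i$.

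We now argue as in Garsia's separation lemma \cite{Ga}. The difference of two atoms of $F_\ell^0$ has the form $\sum_{k=1}^m\beta^k(t_{i_k}-t_{i_k'})$. Multiplied by $\gamma$, it is an algebraic integer in $\mathbb Q(\beta)$ whose images under the other embeddings of this field are bounded independently of $\ell$. Hence all such differences of modulus at most $4$ lie in a fixed finite set $\Delta$.

As $\mu$ is supported in $[0,1]$, the restriction of $F_\ell^0*\mu$ to $(-1,1)$ depends only on the restriction of $F_\ell^0$ to $(-2,2)$. For large $\ell$ the latter is non-zero. If $s_\ell$ is one of its atoms, it can be written as $\sum_{e\in\Delta}c_{\ell,e}\delta_{s_\ell+e}$ with bounded coefficients $c_{\ell,e}\ge0$. Along a further subsequence, $s_\ell\to s$ and $c_{\ell,e}\to c_e$, and we obtain
\[
\sum_{e\in\Delta}c_e\,g(y-s-e)=1\qquad\text{for almost every }y\in(-1,1).
\]
The union of the sets $s+e+K$ with $c_e>0$ is closed and has full measure in $(-1,1)$, so it contains this interval. For large $\ell$ it contains the point $s-s_\ell$, which means that $s_\ell+e\in-K$ for some $e$ with $c_e>0$. Thus $\liminf_\ell F_\ell^0(-K)\ge\min\{c_e:c_e>0\}$, and again \eqref{eq:uncovered} is violated.
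\end{proof}

\section{Unequal ratios}\label{sec:variants}

The blow-up argument used the convolution structure of $\mu$. It can be avoided if $K$ is an interval and $\mu$ is thin at one of its ends. By reflection it is enough to consider the right end.

\begin{theorem}\label{thm:thin}
Let $\mu=g\,dx$ be a self-similar measure with positive ratios $\rho_i$ and support $K=[0,1]$. Assume that $\liminf_{r\to0}\mu([1-r,1])/r=0$. Then $\int_0^1g^{-\epsilon}\,dx<\infty$ for some $\epsilon>0$.
\end{theorem}

\begin{remark}
For a Bernoulli convolution with $\lambda>1/2$, one of the two weights is smaller than $\lambda$, and the assumption holds at the corresponding end. This gives a second proof of \eqref{eq:main} for these measures, without compactness or number theory.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
Choose $\eta\in(0,r_*]$ with $\mu([1-\eta/r_*,1])\le\eta/24$, and then $\ell\ge3$ with $2^{1-\ell}\le\eta/4$. Let $Q=Q_n(x)$ be $\ell$-flat and put $I:=[x-\eta|Q|,x]$. By \eqref{eq:flat},
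\[
\mu(I)\ge\tfrac78(\eta-2^{1-\ell})\mu(Q)\ge\tfrac12\eta\,\mu(Q),\qquad \mu(5Q)\le6\mu(Q).
\]
Suppose that $w\in W_n$ and that the interval $K_w$ meets $I$ but does not contain $x$. Then its right endpoint $f_w(1)$ lies in $I$, so $\mu_w(I)\le\mu([1-\eta/r_*,1])\le\eta/24$. These cylinders lie in $5Q$, and so their total weight is at most $6\mu(Q)$. Therefore
\[
\tfrac12\eta\,\mu(Q)\le\mu(I)\le\pi_n(x)+\tfrac14\eta\,\mu(Q).
\]
This is \eqref{eq:cover} with $c_0=\eta/4$, and Theorem~\ref{thm:core} applies.
\end{proof}

\section{Muckenhoupt weights}\label{sec:weights}

For $s>0$, a weight $g$ on $[0,1]$ belongs to the class $A_{1+1/s}$ if
\begin{equation}\label{eq:Ap}
\sup_{I\subset[0,1]}\av{g}_I\,\av{g^{-s}}_I^{1/s}<\infty,
\end{equation}
where the supremum is taken over intervals. The union of these classes is $A_\infty$. By a theorem of Muckenhoupt \cite{Mu}, if \eqref{eq:Ap} holds for some $s$, then it holds for some larger $s$.

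\begin{theorem}\label{thm:Ainfty}
Let $(\sqrt5-1)/2<\lambda<1$, and assume that the unbiased Bernoulli convolution with ratio $\lambda$, normalized to have support $[0,1]$, has a density $g$. Then $g\in A_\infty$. More precisely, \eqref{eq:Ap} holds for every $s>0$ with $g^{-s}\in L^1([0,1])$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main} it suffices to prove the second assertion. We have $f_0(x)=\lambda x$ and $f_1(x)=\lambda x+1-\lambda$, and we put $\beta:=1/\lambda$. For $x\in[0,1]$ let $\mathcal N_m(x)\ge1$ be the number of words of length $m$ whose cylinder contains $x$. It is non-decreasing in $m$.

We first recall why $\mathcal N_k$ grows exponentially in the interior, a result of Feng and Sidorov \cite{FS}. We follow Baker \cite{Ba} and use the interval $I_0:=[\frac1{\beta+1},\frac\beta{\beta+1}]$. The map $f_0^{-1}$ sends its left endpoint to its right endpoint, and $f_1^{-1}$ does the reverse. Hence iterating one of these two maps brings any point of $(0,1)$ into $I_0$ without leaving $[0,1]$, in a number of steps that is bounded on compact subsets of $(0,1)$. Since $\beta^2<\beta+1$, we have $I_0\subset(1-\lambda,\lambda)$, so both inverses send $I_0$ into a compact subset of $(0,1)$. Thus $\min_{I_0}\mathcal N_{k+k_0}\ge2\min_{I_0}\mathcal N_k$ for some $k_0$ and all $k$. It follows that there are $c>0$ and $\tau>1$ with
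\begin{equation}\label{eq:growth}
\mathcal N_k(y)\ge c\tau^k\qquad\text{for }k\ge1\text{ and }y\in[\lambda,\lambda+\lambda^k]\cap[0,1].
\end{equation}
Indeed, for large $k$ these points lie in a fixed compact subset of $(0,1)$, and for the other $k$ we use $\mathcal N_k\ge1$.

Next we claim that
\begin{equation}\label{eq:count}
\#\{w\in\{0,1\}^m:\ \dist(x,K_w)\le\lambda^m\}\le C\mathcal N_m(x)\qquad(x\in[0,1]).
\end{equation}
By symmetry it is enough to count the words for which $K_w$ lies strictly to the left of $x$. Let $u$ be the longest prefix of such a word with $x\in K_u$, and let $m-k$ be its length. As $K_{u1}$ and $K_u$ have the same right endpoint, $w$ begins with $u0$. The right endpoint of $K_{u0}$ lies between $K_w$ and $x$. This has two consequences. First, $f_u^{-1}(x)\in[\lambda,\lambda+\lambda^k]$. Second, all letters of $w$ after $u0$ equal $1$, except for a bounded number at the end, because a letter $0$ in position $j$ moves the right endpoint to the left by $(1-\lambda)\lambda^{j-1}$. So each $u$ accounts for a bounded number of words $w$. By \eqref{eq:growth}, there are at most $c^{-1}\tau^{-k}\mathcal N_m(x)$ such prefixes of length $m-k$. Summing over $k$ gives \eqref{eq:count}.

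Finally, let $I\subset[0,1]$ be an interval with $\lambda^{m+1}<|I|\le\lambda^m$, and let $\mathcal N$ be the number of words of length $m$ whose cylinder meets $I$. Then $\av{g}_I\le\beta(2\lambda)^{-m}\mathcal N$, and $\mathcal N\le C\mathcal N_m(x)$ for all $x\in I$ by \eqref{eq:count}. For almost every $x\in I$ we have $g(x)=(2\lambda)^{-m}\sum_wg(f_w^{-1}x)$, the sum being over the $\mathcal N_m(x)$ words with $x\in K_w$. Jensen's inequality yields
\[
g(x)^{-s}\le\big((2\lambda)^{-m}\mathcal N_m(x)\big)^{-s}\frac1{\mathcal N_m(x)}\sum_wg(f_w^{-1}x)^{-s}
\le\frac{C\av{g}_I^{-s}}{\mathcal N}\sum_wg(f_w^{-1}x)^{-s}.
\]
Integrating over $I$, we get $\av{g^{-s}}_I\le C\av{g}_I^{-s}\int_0^1g^{-s}\,dx$, which is \eqref{eq:Ap}.
\end{proof}

For positive exponents, openness needs no assumption on the system. The case $q=1$ of the next statement is \cite[Theorem~1.1]{KK}, and the case $q>1$ follows from the decomposition used there.

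\begin{proposition}\label{prop:open}
If a self-similar measure on $\R$ has a density $g\in L^q$ with $1\le q<\infty$, then $g\in L^{q+\epsilon}$ for some $\epsilon>0$.
\end{proposition}

\begin{proof}
Let $q>1$. Given an interval $I$ with $|I|\le1$, choose $n$ with $|I|/4<2^{-n}\le|I|/2$. The cylinders $K_w$, $w\in W_n$, that meet $I$ lie in the closure of $2I$. By Minkowski's inequality,
\[
\av{g^q}_I^{1/q}\le|I|^{-1/q}\sum_{w\in W_n:\ K_w\cap I\ne\emptyset}p_w\,r_w^{1/q-1}\|g\|_q\le C\|g\|_q\,\av{g}_{2I}.
\]
By Gehring's lemma with enlarged intervals \cite[Chapter~V]{Gi}, such an inequality on all short intervals implies $g\in L^{q+\epsilon}_{\mathrm{loc}}$ for some $\epsilon>0$.
\end{proof}

Combining Theorems~\ref{thm:main} and \ref{thm:Ainfty}, Muckenhoupt's theorem and Proposition~\ref{prop:open}, we arrive at the following statement.

\begin{corollary}
Under the assumptions of Theorem~\ref{thm:Ainfty}, the set of $q\in\R$ with $\int_0^1g^q\,dx<\infty$ is an open interval containing $[0,1]$.
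\end{corollary}

\section{Application to orthogonal polynomials}\label{sec:op}

In this section $K$ is an interval, which we now normalize to be $[-2,2]$. The orthonormal polynomials of $\mu$ satisfy
\[
xP_n(x)=a_{n+1}P_{n+1}(x)+b_{n+1}P_n(x)+a_nP_{n-1}(x)
\]
with \emph{Jacobi parameters} $a_n>0$ and $b_n\in\R$. Ngai, Tang, Tran and Yuan \cite{NTTY} computed them numerically for Bernoulli convolutions and conjectured that $a_n\to1$ and $b_n\to0$ for every ratio $\lambda\ge1/2$ and every bias, whether or not the measure is singular. We do not address that conjecture. We show that the rate of convergence decides between singularity and absolute continuity.

\begin{theorem}\label{thm:szego}
Let $\mu$ be a homogeneous self-similar measure with support $[-2,2]$, for instance a Bernoulli convolution with $1/2\le\lambda<1$. Let $g$ be the density of its absolutely continuous part. The following are equivalent.
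\begin{enumerate}
\item[(i)] The measure $\mu$ is absolutely continuous.
\item[(ii)] The Szeg\H{o} condition $\int_{-2}^2(4-x^2)^{-1/2}\log g(x)\,dx>-\infty$ holds.
\item[(iii)] The products $a_1\cdots a_n$ converge to a positive finite limit.
\item[(iv)] The series $\sum_n\big((a_n-1)^2+b_n^2\big)$ converges.
\end{enumerate}
\end{theorem}

\begin{proof}
We use two general results on probability measures with support $[-2,2]$. By the theorem of Szeg\H{o}, Shohat and Nevai \cite[Section~1.9]{Si}, conditions (ii) and (iii) are equivalent and imply (iv). By the theorem of Killip and Simon \cite[Theorem~1]{KS}, condition (iv) implies $\int_{-2}^2(4-x^2)^{1/2}\log g(x)\,dx>-\infty$.

If (iv) holds, then the absolutely continuous part of $\mu$ is therefore non-zero. It satisfies the same self-similarity equation as $\mu$. By uniqueness it is a multiple of $\mu$, and (i) follows.

If (i) holds, then Theorem~\ref{thm:main} shows that the negative part of $\log g$ belongs to $L^3([-2,2])$. Since $(4-x^2)^{-1/2}\in L^{3/2}([-2,2])$, H\"older's inequality gives (ii).
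\end{proof}

\end{document}
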